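\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dotp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\X}{\mathscr X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\CD}{C_{\mathrm D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
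\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp eigenvalue rates for empirical metric-measure Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be an eigenvalue of the Laplacian at bandwidth $h$ of a coarse PI measure, and let $N$ be the smallest expected number of sample points in a ball of radius $h$. Divol proved that, under a spectral gap condition, the corresponding graph Laplacian eigenvalue has relative mean squared error $O(1/N)$. We improve this bound to $(h^2\lambda)^\theta\log(1+\fm)/N+1/N^2$, where $\fm$ counts the eigenvalues near $\lambda$ and $\theta$ is of the order of the inverse Poincar\'e constant. No gap is needed, and $\lambda$ may reach any fixed fraction of the bottom of the essential spectrum when the measure has no atoms. The order of $\theta$, the logarithm and the second term are all optimal. Under a gap condition, extrapolation in the sample size removes the second term. This determines the minimax rate up to the constant in the exponent. In particular, the rate $1/N$, conjectured by Divol to be minimax, is so for eigenvalues of order $h^{-2}$ and is not for smaller ones.
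\end{abstract}
\maketitle

\section{Introduction}

\subsection{Empirical Laplacians}

A functional of a density is often easier to estimate than the density itself. Errors made in different regions cancel, and what is left is a smaller, systematic error that one may try to correct. An eigenvalue benefits from this averaging only if the energy of its eigenfunction is spread over many regions. On a smooth manifold, elliptic regularity guarantees this. We show that a Poincar\'e inequality is enough, and we determine how much averaging it provides.

Let $X_1,\dots,X_n$ be i.i.d.\ with law $\mu$ on a Polish metric space $(\X,\rho)$, and let $\mu_n$ be their empirical measure. Fix a bandwidth $h>0$ and a Borel function $\eta$ with
\[
\tfrac12\one_{[0,1/2]}\le\eta\le\one_{[0,1]}.
\]
Following \cite{Div}, set $\eta^h_\mu(x)=\int\eta(\rho(x,y)/h)\dd\mu(y)$ and
\[
K^h_\mu(x,y)=\frac{h^{-2}\eta(\rho(x,y)/h)}{\sqrt{\eta^h_\mu(x)\eta^h_\mu(y)}},\qquad
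\Delta^h_\mu u(x)=2\int K^h_\mu(x,y)(u(y)-u(x))\dd\mu(y).
\]
The graph Laplacian of the sample is $\Delta^h_{\mu_n}$. Let
\[
v_\mu(h)=\inf_x\mu(B(x,h)),\qquad \lambda^h_{*,\mu}=2\operatorname*{ess\,inf}_x\int K^h_\mu(x,y)\dd\mu(y).
\]
For the measures considered below, $\lambda^h_{*,\mu}$ is of order $h^{-2}$, and it is the bottom of the essential spectrum of $-\Delta^h_\mu$ if $\mu$ has no atoms. Below it, the spectrum consists of isolated eigenvalues $0=\lambda^h_{0,\mu}<\lambda^h_{1,\mu}\le\cdots$, repeated according to multiplicity. The notation $\lambda^h_{\ell,\mu}$ always refers to one of these. We number all the eigenvalues $\lambda^h_{\ell,\mu_n}$ of $-\Delta^h_{\mu_n}$ on $L^2(\mu_n)$ from $\ell=0$, repeating the largest once the list is exhausted. The \emph{multiplicity at resolution $\gamma$}, and the relative risk of an estimator $\hat T$, are
\[
\fm_\ell(\gamma)=\#\{k:\ |\lambda^h_{k,\mu}-\lambda^h_{\ell,\mu}|<\gamma\lambda^h_{\ell,\mu}\},\qquad
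\cR_\mu(\hat T)=\E\big[(\hat T/\lambda^h_{\ell,\mu}-1)^2\big].
\]

\subsection{The coarse PI class}

As in \cite{Div}, we write $\mu\in\PI_r(\CD,C_\PI,\kappa)$ if, for every open ball $B=B(x,t)$ with $t\ge r$ and every locally bounded Borel function $u$,
\[
\mu(B)\le\CD\,\mu(B(x,t/2)),\qquad \int_B(u-u_B)^2\dd\mu\le C_\PI t^2\int_{B(x,\kappa t)}\Lip_{\mu,r}[u]^2\dd\mu .
\]
Here $u_B$ is the mean of $u$ on $B$, and $\Lip_{\mu,r}[u](x)$ is the essential supremum of $|u(x)-u(y)|/r$ over $y\in B(x,r)$.

Divol's main result \cite[Theorem 1.3]{Div} assumes that $\eta$ is continuous, that $\mu\in\PI_{\beta h}(\CD,C_\PI,\kappa)$ with $\beta$ small, that $h^2\lambda^h_{\ell,\mu}$ is small, that $\fm_\ell(\gamma)=1$, and that $nv_\mu(h)\gtrsim\log(n(1+C_\PI))$. Its conclusion is
\begin{equation}\label{eq:divol}
\cR_\mu(\lambda^h_{\ell,\mu_n})\le C(\CD,\kappa,\gamma,\eta)\,\frac{1+C_\PI}{nv_\mu(h)} .
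\end{equation}
It is conjectured in \cite[Remark 1.5]{Div} that the estimator cannot be debiased without smoothness, and that this rate is minimax over coarse PI measures.

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
Let $\CD,\kappa\ge1$ and $\delta\in(0,1)$. There are $c,C>0$, depending only on these three numbers, with the following property. Let $\mu\in\PI_{h/10}(\CD,C_\PI,\kappa)$ be a probability measure, and let $\ell\ge1$ satisfy $\lambda^h_{\ell,\mu}\le(1-\delta)\lambda^h_{*,\mu}$. For all $\gamma\in(0,\delta]$ and $n\ge2$ with $\gamma^2nv_\mu(h)\ge C\log n$,
\begin{equation}\label{eq:main}
\cR_\mu(\lambda^h_{\ell,\mu_n})\le C\left((h^2\lambda^h_{\ell,\mu})^{\theta}\,\frac{\log(1+\fm_\ell(\gamma))}{nv_\mu(h)}+\frac1{(\gamma nv_\mu(h))^2}\right),\qquad \theta=\frac{c}{1+C_\PI}.
\end{equation}
\end{theorem}

The number $\gamma$ is a free parameter, and no gap is assumed. If $\fm_\ell(\gamma)=1$, the theorem contains \eqref{eq:divol}, with a constant that no longer depends on $C_\PI$, $\gamma$ or $\eta$. For fixed $\gamma$ and $C_\PI$, it improves the rate by a power of $h^2\lambda^h_{\ell,\mu}$ in the first term and by a factor $nv_\mu(h)$ in the second. The next result shows that both terms are needed.

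\begin{theorem}\label{thm:lower}
\begin{enumerate}[(a),leftmargin=*]
\item There are absolute constants $c,C,\Lambda_0>0$ with the following property. Let $h>0$, $\Lambda\ge\Lambda_0$, $0<s\le\Lambda_0^{-3}$, let $\fm\ge1$ be an integer, and let $0<v\le s/\fm$ and $nv\ge\log(1+\fm)$. There exist an index $\ell$ and a finite family $\mathcal P$ of probability measures on a compact metric graph such that each $\mu\in\mathcal P$ lies in $\PI_r(C,C\Lambda,1)$ for all $r>0$ and satisfies
\[
cv\le v_\mu(h)\le Cv,\quad cs\le h^2\lambda^h_{\ell,\mu}\le Cs,\quad \lambda^h_{\ell,\mu}\le\tfrac12\lambda^h_{*,\mu},\quad \fm_\ell(1/2)\le\fm,
\]
and such that every estimator $\hat T$ satisfies
\[
\max_{\mu\in\mathcal P}\cR_\mu(\hat T)\ge c\,s^{1/\Lambda}\,\frac{\log(1+\fm)}{nv}.
\]
\item In the setting of Theorem \ref{thm:main}, let $\ell=1$, assume $\eta\le\eta(0)$, and put $\bar v=\sup_x\eta^h_\mu(x)$. There is $c=c(\CD,\kappa,\delta)>0$ such that $\cR_\mu(\lambda^h_{1,\mu_n})\ge c(n\bar v)^{-2}$ whenever $\bar v\le c$.
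\end{enumerate}
\end{theorem}

Part (b) matches the second term of \eqref{eq:main}, at fixed $\gamma$, whenever the balls of radius $h$ have small and comparable masses. It concerns the graph Laplacian only. Under the hypotheses of \eqref{eq:divol}, another estimator avoids this term.

\begin{theorem}\label{thm:debias}
Let $\CD,\kappa\ge1$, $\gamma\in(0,1/2]$, and let $\eta$ be continuous. There are $\beta,c,C>0$, depending only on these data, with the following property. Given $h,v,C_\PI>0$, $s\in(0,c]$, $\ell\ge1$ and $n\ge2$ with $nv\ge C\log n$, there is a function $\hat T$ of the distances $\rho(X_i,X_j)$ such that
\[
\cR_\mu(\hat T)\le C\,\frac{s^{c/(1+C_\PI)}}{nv}
\]
for every probability measure $\mu\in\PI_{\beta h}(\CD,C_\PI,\kappa)$ with $v_\mu(h)\ge v$, $h^2\lambda^h_{\ell,\mu}\le s$ and $\fm_\ell(\gamma)=1$.
\end{theorem}

Suppose that $\CD$ and $C_\PI$ exceed an absolute constant and that $s$ and $v/s$ are small enough. By Theorems \ref{thm:lower}(a) and \ref{thm:debias}, the minimax risk for $\lambda^h_{\ell,\mu}$ over this last class, in the worst case over $\X$ and $\ell$, lies between constant multiples of
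\[
\frac{s^{C/C_\PI}}{nv}\qquad\text{and}\qquad\frac{s^{c/C_\PI}}{nv}
\]
in the whole range $nv\ge C\log n$. The conjectured rate $1/(nv)$ is therefore minimax exactly when $\log(1/s)=O(C_\PI)$. It is not minimax when the constants are fixed and $s\to0$. We do not determine the best constant in the exponent, nor the best dependence on $\gamma$, and we do not debias multiple eigenvalues.

\begin{remark}
The margin $\delta$ cannot be dispensed with. Take $\eta(t)=(1-t)_+$ and two atoms of masses $1-\eps$ and $\eps$ at distance $th$, with $0<t<1/20$. Then $v_\mu(h)=1$. For small $\eps$ the nonzero eigenvalue is below $\lambda^h_{*,\mu}$, and it tends to $2h^{-2}\sqrt{1-t}$ as $\eps\to0$. It thus depends on the position of an atom that the sample misses.
\end{remark}

The proof of Theorem \ref{thm:main} works at the single scale $h$. We cut $\X$ into cells and bound the sampling error on a cell by one sub-Gaussian variable times the local energy of the test function. A variational argument reduces the eigenvalue error to the norms of two sums of random matrices of size at most $\fm_\ell(\gamma)$, with one summand per cell. The Poincar\'e inequality shows that a cell carries at most a fraction $O((h^2\lambda)^\theta)$ of the energy, so these sums concentrate.

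\subsection{Related work}

The closest work is \cite{Div}, from which we take the framework, a few geometric lemmas and the pointwise representation of eigenfunctions. Consistency at fixed bandwidth goes back to von Luxburg, Belkin and Bousquet \cite{LBB}; see Dias \cite{Dia} for discontinuous kernels, and Burago, Ivanov and Kurylev \cite{BIK} for deterministic perturbations.

More is known on smooth manifolds. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} measure the residual of an eigenfunction in a negative Sobolev norm, and \eqref{eq:residual} below is an estimate of this kind. Wahl \cite{Wah} gives absolute error bounds without a gap, and Armstrong and Venkatraman \cite{AV} use homogenization to treat sparse graphs. Fluctuations of order $n^{-1/2}$ were identified by Li, Garc\'ia Trillos, Li and Suchan \cite{LGLS} for simple eigenvalues, and by Bae and Polonik \cite{BP} for sums over a cluster. Both papers need smooth data and larger bandwidths. Chaubet and Divol \cite{CD} find minimax rates for smooth densities.

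Our tools include the Birman--Schwinger principle, Widman's hole-filling argument \cite{Wid}, Tropp's matrix Bernstein inequality \cite{Tro}, and a Poisson comparison found in \cite[Lemma 2.1]{GMZ}. The estimator of Theorem \ref{thm:debias} is a generalized jackknife \cite{SGO,JH}. Bounding a variance by resampling and elliptic regularity is standard in stochastic homogenization \cite{GO}. The graphs in Theorem \ref{thm:lower} are related to the decorated graphs of \cite{SA}.

\subsection{Plan of the article}

Section \ref{sec:cells} introduces the cells, and Section \ref{sec:spread} shows that energy cannot concentrate on one of them. Section \ref{sec:local} compares the two Laplacians on a cell, and Section \ref{sec:spectral} compares their eigenvalues. Theorems \ref{thm:main}, \ref{thm:debias} and \ref{thm:lower} are proved in Sections \ref{sec:conc}, \ref{sec:debias} and \ref{sec:lower} respectively.

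\section{Coarse PI measures at the scale of the bandwidth}\label{sec:cells}

We rescale the metric so that $h=1$. Until the end of Section \ref{sec:conc}, the hypotheses of Theorem \ref{thm:main} are in force, and all constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\CD,\kappa,\delta$. Put $v=v_\mu(1)$, $N=nv$, $\Lambda=1+C_\PI$ and $W(x,y)=\eta(\rho(x,y))$. For a measure $\xi$, write
\[
d_\xi=\eta^1_\xi,\quad K_\xi=K^1_\xi,\quad T_\xi f=\int K_\xi(\cdot,y)f(y)\dd\xi(y),\quad m_\xi=T_\xi1,\quad L_\xi=m_\xi-T_\xi .
\]
Thus $L_\xi=-\frac12\Delta^1_\xi$, and $L_\xi$ is unchanged if $\xi$ is multiplied by a constant. Let $\lambda$ and $\hat\lambda$ be the $\ell$th eigenvalues of $L_\mu$ and $L_{\mu_n}$. The energy on a set $U$ is
\[
\cE_{\xi,U}(f,g)=\frac12\int_U\int K_\xi(x,y)(f(x)-f(y))(g(x)-g(y))\dd\xi(y)\dd\xi(x).
\]
Then $\cE_\xi:=\cE_{\xi,\X}$ is the form of $L_\xi$. For any bilinear form, we write one argument when both are equal.

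We use two facts, which are Lemmas 2.3 and 2.4 of \cite{Div} with $r=1/10$.
\begin{enumerate}[(F1)]
\item Two points at distance less than $t$ are joined by a chain with steps shorter than $1/10$, whose number of steps is bounded in terms of $t,\CD,\kappa$.
\item $\mu(B(x,t/2))\le(1-\CD^{-4})\mu(B(x,t))$ whenever $2/5\le t<\diam(\X)/2$.
\end{enumerate}

Let $\cQ$ be the Voronoi partition of a maximal $(1/10)$-separated set $\{x_Q\}$. Its \emph{cells} satisfy $B(x_Q,1/20)\subseteq Q\subseteq B(x_Q,1/10)$. Put $Q^j=B(x_Q,j+1/10)$, and let $B_Q$ be the union of the cells that meet $Q^3$. By doubling, $\mu(Q)\gtrsim v$, so that $|\cQ|\lesssim1/v\le n$. Also by doubling, there are $O(1)$ cells within a bounded distance of $Q$, and they have mass $\asymp\mu(Q)$.

Call $Q,Q'$ \emph{adjacent} if $\rho(x_Q,x_{Q'})<3/10$. Then $\rho<1/2$ on $Q\times Q'$. Points at distance less than $1/10$ lie in adjacent cells. By (F1), the adjacency graph is connected, and every cell of $B_Q$ is within a graph distance $k_0=O(1)$ of $Q$. We write $Q'\approx Q$ if the graph distance is at most $k_0$.

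A measure $\xi$ is \emph{balanced near $Q$} if $\frac12\mu(Q')\le\xi(Q')\le2\mu(Q')$ for all cells $Q'\subseteq B_Q$. The bounds on $\eta$ then give
\begin{equation}\label{eq:balanced}
d_\xi\asymp\mu(Q)\ \text{on }Q^2,\qquad K_\xi(x,\cdot)\lesssim1/\mu(Q)\ \text{ and }\ m_\xi(x)\asymp1\ \text{ for }x\in Q^1.
\end{equation}
It is \emph{balanced} if this holds near every cell. In that case $T_\xi$ is Hilbert--Schmidt and $\|L_\xi\|\lesssim1$. We use the norms
\[
[f]^2_{\xi,Q}=\inf_c\int_{B_Q}|f-c|^2\dd\xi+\lambda\int_{B_Q}|f|^2\dd\xi,\qquad [f]^2_\xi=\|(L_\xi+\lambda)^{1/2}f\|_\xi^2,
\]
where $\|\cdot\|_\xi$ is the norm of $L^2(\xi)$.

\begin{lemma}\label{lem:cells}
Let $\xi$ be balanced and let $f_Q$ be the $\xi$-mean of $f\in L^2(\xi)$ on $Q$. Let $\cE^\circ_{\xi,Q}$ be the part of $\cE_{\xi,Q}$ coming from pairs at distance at most $1/2$. Then
\begin{gather}
\int_Q(f-f_Q)^2\dd\xi+\mu(Q)(f_Q-f_{Q'})^2\lesssim\cE^\circ_{\xi,Q}(f)\quad\text{for $Q'$ adjacent to $Q$},\label{eq:adjacent}\\
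\cE_{\xi,Q}(f)\lesssim\inf_c\int_{B_Q}(f-c)^2\dd\xi\lesssim\sum_{Q'\approx Q}\cE^\circ_{\xi,Q'}(f),\qquad \sum_Q[f]^2_{\xi,Q}\lesssim[f]^2_\xi.\label{eq:sum}
\end{gather}
Moreover $n^{-2}\le v^2\lesssim\lambda\lesssim1$.
\end{lemma}

\begin{proof}
For adjacent cells, $K_\xi\gtrsim1/\mu(Q)$ on $Q\times(Q\cup Q')$, so \eqref{eq:adjacent} follows from Jensen's inequality. The first bound in \eqref{eq:sum} follows from $m_\xi\lesssim1$. For the second, take $c=f_Q$ and apply \eqref{eq:adjacent} along paths of length at most $k_0$. The third follows by summation. Applying \eqref{eq:adjacent} along paths of length at most $|\cQ|$ gives $\Var_\mu f\lesssim v^{-2}\cE_\mu(f)$, whence $\lambda\gtrsim v^2$.
\end{proof}

\section{Non-concentration of the energy}\label{sec:spread}

This is the only step in the proof of Theorem \ref{thm:main} where the value of $C_\PI$ matters.

\begin{proposition}\label{prop:spread}
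There is $c\in(0,1]$ such that, with $\theta=c/\Lambda$ and $\chi=\lambda^\theta$, every balanced $\xi$, every $f\in L^2(\xi)$ and every cell $Q$ satisfy
\[
[f]^2_{\xi,Q}\lesssim\chi\big(\lambda\|f\|_\xi^2+\lambda^{-1}\|L_\xi f\|_\xi^2\big).
\]
\end{proposition}

\begin{proof}
Normalize so that $\|f\|_\xi\le1$ and $\|L_\xi f\|_\xi\le\lambda$. Then $\cE_\xi(f)\le\lambda$, and by \eqref{eq:sum} we may assume $\lambda\le1$. Write $B(R)=B(x_Q,R)$ and $e(R)=\cE_{\xi,B(R)}(f)$.

Let $\bar f=\sum_{Q'}f_{Q'}\one_{Q'}$. By \eqref{eq:adjacent}, both $\int_{Q'}(f-\bar f)^2\dd\xi$ and $\int_{Q'}\Lip_{\mu,1/10}[\bar f]^2\dd\mu$ are $O(\cE_{\xi,Q'}(f))$. Apply the Poincar\'e inequality of $\mu$ to $\bar f$ on $B(2R)$. Since $\xi$ is balanced, this gives
\begin{equation}\label{eq:poincare}
\int_{B(R)}(f-f_R)^2\dd\xi\lesssim\Lambda R^2e(3\kappa R)\qquad(R\ge1),
\end{equation}
where $f_R$ is the $\xi$-mean of $f$ on $B(R)$.

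\emph{The energy.} Let $R\ge1$ and $b=12\kappa$. Let $\psi:\X\to[0,1]$ be $(1/R)$-Lipschitz, equal to $1$ on $B(2R)$ and to $0$ outside $B(3R)$. Put $g=\psi(f-f_{4R})$, so that
\[
g(x)-g(y)=\psi(x)(f(x)-f(y))+(f(y)-f_{4R})(\psi(x)-\psi(y)).
\]
The first term contributes at least $e(R)$ to $\cE_\xi(f,g)=\dotp{L_\xi f,g}_\xi$. If $W(x,y)>0$ and the second term is nonzero, then $x,y\in B(4R)\setminus B(R)$. By Cauchy--Schwarz and \eqref{eq:poincare},
\[
e(R)\lesssim\sqrt{\Lambda e(bR)}\,\big(\sqrt{e(bR)-e(R)}+R\lambda\big).
\]
Hence $e(R)\le\frac12e(bR)+C\Lambda(e(bR)-e(R)+R^2\lambda^2)$, and so
\[
e(R)\le\vartheta e(bR)+R^2\lambda^2,\qquad\vartheta=1-\frac1{2(1+C\Lambda)} .
\]
Since $\vartheta b^2\ge2$, iteration gives $e(1)\le\vartheta^j(\lambda+b^{2j}\lambda^2)$. With $j=\lfloor\log_b\lambda^{-1/2}\rfloor$ we get $\cE_{\xi,Q}(f)\lesssim\lambda^{1+c/\Lambda}$. This holds for every cell, so \eqref{eq:sum} bounds the first part of $[f]^2_{\xi,Q}$.

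\emph{The mass.} Suppose first that $\Lambda\lambda$ is below a small constant, and let $R=(\Lambda\lambda)^{-1/4}$. Inequality \eqref{eq:poincare}, applied with $\xi=\mu$ to an eigenfunction for $\lambda$, shows that $1+\diam\X\gtrsim R^2$. Thus (F2) applies up to radius $R$ and gives $\xi(B_Q)\lesssim R^{-c}\xi(B(R))$. Therefore
\[
\int_{B_Q}f^2\dd\xi\le2\int_{B(R)}(f-f_R)^2\dd\xi+2\xi(B_Q)f_R^2\lesssim\Lambda R^2\lambda+R^{-c}\lesssim(\Lambda\lambda)^{c'}.
\]
In all cases the integral is $\lesssim\min(1,\Lambda\lambda)^{c'}\le(\Lambda\lambda)^{c'/\Lambda}\lesssim\lambda^{c'/\Lambda}$, since $\Lambda^{1/\Lambda}\le2$.
\end{proof}

\section{Local comparison of empirical and population Laplacians}\label{sec:local}

In this section $\nu$ is either $\mu_n$ or $1/n$ times a Poisson process of intensity $n\mu$. We refer to these as the two \emph{models}. In the Poisson model we use the Mecke formula \cite[Theorem 4.4]{LP}: the expectation of a sum over $j$-tuples of distinct points is obtained by adding $j$ points to the process and integrating them against $(n\mu)^{\otimes j}$.

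Let $G_Q$ be the event that $\nu$ is balanced near $Q$. Put $D=m_\mu-\lambda$. By assumption $D\asymp1$ outside a $\mu$-null set, which almost surely contains no sample point and which we ignore. Define
\[
S_\xi f=\frac{m_\mu}{D\,m_\xi}\,T_\xi f\qquad(\xi\in\{\mu,\nu\}).
\]
We say that $u$ has \emph{size $b$ near $Q$} in either of two cases:
\begin{itemize}
\item $u=S_\xi f$ with $\xi\in\{\mu,\nu\}$ and $[f]_{\xi,Q}\le b$;
\item $u=\bar f$ is the function equal on each cell to the $\nu$-mean of $f$, and $[f]_{\nu,Q}\le b$.
\end{itemize}
Only the values of $u$ on $Q^1$ will matter, and these are well defined on $G_Q$. The function $f$ may depend on the sample.

\begin{proposition}\label{prop:local}
For each cell $Q$ there is a function $Z_Q\ge0$ of $\nu|_{B_Q}$, vanishing outside $G_Q$, such that $\|Z_Q\|_{L^p(\P)}\lesssim\sqrt{p/N}$ for all $p\ge1$ in both models, and such that the following holds on $G_Q$. If $u,u'$ have sizes $b,b'$ near $Q$, and $g\in\{1,D\}$, then
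\begin{equation}\label{eq:localform}
|\cE_{\nu,Q}(u,u')-\cE_{\mu,Q}(u,u')|+\lambda\Big|\int_Qguu'\dd(\nu-\mu)\Big|\le Z_Qbb'.
\end{equation}
If moreover $u$ is of the form $S_\mu f$ with $[f]_{\mu,Q}\le b$, then
\begin{equation}\label{eq:localop}
\|\one_Q(L_\nu-L_\mu)u\|_\nu\le Z_Qb.
\end{equation}
\end{proposition}

Write $B=B_Q$ and
\[
\sigma=\frac{(\mu+\nu)|_B}{\mu(B)},\qquad\zeta=\frac{(\nu-\mu)|_B}{\mu(B)},\qquad k=\mu(B)K_\mu .
\]
Then $k\lesssim1$ on $B\times B$, and $1\le\sigma(B)\le3$ on $G_Q$.

\begin{lemma}\label{lem:Y}
For a deterministic Borel function $F:B\times B^3\to[-1,1]$, let
\[
Y_F=\one_{G_Q}\Big(\int\Big|\int F(x,z)\dd\zeta(x)\Big|^2\dd\sigma^{\otimes3}(z)\Big)^{1/2}.
\]
Then $\|Y_F\|_{L^p(\P)}\lesssim\sqrt{p/N}$ for all $p\ge1$, in both models.
\end{lemma}

\begin{proof}
Since $Y_F\lesssim1$, we may assume $2\le p\le N$. By H\"older's inequality, $Y_F^p\le C^p\int|\int F\dd\zeta|^p\dd\sigma^{\otimes3}$. Expand $\sigma^{\otimes3}$. Each coordinate of $z$ is then either integrated against $\mu$ or summed over the sample. Condition on the at most three sample points involved, or use the Mecke formula. The inner integral becomes $O(1/N)$ plus a centered sum over the other points, with terms $O(1/N)$ and variance $O(1/N)$. By Bernstein's inequality its $L^p$ norm is $O(\sqrt{p/N})$. It remains to note that $\E[\sigma(B)^3]\lesssim1$.
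\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We work on $G_Q$. The letter $Z$ stands for a constant times a sum of $O(1)$ variables $Y_F$, where the functions $F$ do not depend on $u,u'$. Its final value is $Z_Q$.

\emph{Step 1: the normalization.} Let $r=(d_\mu/d_\nu)^{1/2}$, so that $K_\nu(x,y)=r(x)r(y)K_\mu(x,y)$. On $Q^2$ we have $r\asymp1$ and $|r(x)-1|\lesssim|\int W(x,\cdot)\dd\zeta|$. Hence $\|\one_{Q^2}(r-1)\|_\sigma\le Z$. For $x\in Q^1$ it follows that
\begin{equation}\label{eq:m}
|m_\nu(x)-m_\mu(x)|\lesssim Z+\Big|\int W(x,\cdot)\dd\zeta\Big|+\Big|\int k(x,\cdot)\dd\zeta\Big|,
\end{equation}
so that $\|\one_{Q^1}(m_\nu-m_\mu)\|_\sigma\le Z$.

\emph{Step 2: a representation of $u$.} By homogeneity, assume $b=b'=\mu(B)^{1/2}$. Let $\mathcal G$ be the following set of $O(1)$ bounded deterministic kernels $G(x,z)$:
\[
1/D(x),\qquad k(x,z)/D(x),\qquad\one_{Q'}(x)\quad(Q'\subseteq B).
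\]
Let $c$ be the mean of $f$ on $B$ for the measure in the definition of its size. Then $\lambda c^2\lesssim1$. We claim that, on $Q^1$,
\begin{equation}\label{eq:rep}
u=c+u_1+e,\qquad u_1=\sum_{G\in\mathcal G}\int G(\cdot,z)f_G(z)\dd\sigma(z),
\end{equation}
with $\|f_G\|_\sigma\lesssim1$, $|u_1|+|e|\lesssim1$ and $\|\one_{Q^1}e\|_\sigma\le Z$.

If $u=\bar f$, this holds with $e=0$, since the means of $f-c$ on the cells of $B$ are $O(1)$. If $u=S_\nu f$, then
\[
u(x)=c+\frac{\lambda c}{D(x)}+\frac{r(x)m_\mu(x)}{m_\nu(x)}\int_{Q^2}\frac{k(x,z)}{D(x)}\,r(z)(f(z)-c)\,\frac{\mathrm d\nu(z)}{\mu(B)} .
\]
The integral is $O(1)$ and has the required form, because $\nu|_B/\mu(B)\le\sigma$. Replacing the factor in front of it by $1$ creates an admissible error $e$, by Step 1. If $u=S_\mu f$, the same formula holds with $\mu$ in place of $\nu$ and $r=1$, so that $e=0$.

\emph{Step 3: conclusion.} Divide \eqref{eq:localform} by $\mu(B)$, and write $\hat\xi=\xi|_B/\mu(B)$. In the energies, the constants $c,c'$ disappear. Replacing $K_\nu$ by $K_\mu$ and dropping $e,e'$ costs at most $Z$. We are left with $O(1)$ terms of the form
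\[
\iint f_G(z)f'_{G'}(z')\Big(\iint F(x,y,z,z')\dd(\hat\nu\otimes\hat\nu-\hat\mu\otimes\hat\mu)(x,y)\Big)\dd\sigma(z)\dd\sigma(z'),
\]
where $F=\frac12\one_Q(x)k(x,y)(G(x,z)-G(y,z))(G'(x,z')-G'(y,z'))$. Since $\hat\nu\otimes\hat\nu-\hat\mu\otimes\hat\mu=\zeta\otimes\hat\nu+\hat\mu\otimes\zeta$, Cauchy--Schwarz bounds each of them by $Z$.

The function $\sqrt\lambda u$ has a representation \eqref{eq:rep} without the constant, because $\sqrt\lambda c=O(1)$. So the same argument, with $F=\one_Q(x)g(x)G(x,z)G'(x,z')$, bounds the second term of \eqref{eq:localform}.

Finally, for $u=S_\mu f$ and $x\in Q$,
\[
|(L_\nu-L_\mu)u(x)|\lesssim|r(x)-1|+Z+\sum_{G}\Big\|\int k(x,y)(G(x,\cdot)-G(y,\cdot))\dd\zeta(y)\Big\|_\sigma .
\]
Taking the norm in $L^2(Q,\sigma)$ gives \eqref{eq:localop}.
\end{proof}

Let $\eps=c_0\gamma$, where the small constant $c_0$ is chosen in the next section. For $\nu=\mu_n$, let $\Omega$ be the event that
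\[
\nu\text{ is balanced},\qquad\max_QZ_Q\le\eps,\qquad\max_i|m_\nu(X_i)-m_\mu(X_i)|\le\eps .
\]
Apply Bernstein's inequality to the cell counts and, conditionally on $X_i$, to the integrals in \eqref{eq:m} at $x=X_i$. Together with the moment bound on $Z_Q$ and a union bound, this gives
\begin{equation}\label{eq:Omega}
\P(\Omega^c)\lesssim ne^{-c\eps^2N}\lesssim n^{-20},
\end{equation}
provided that the constant $C$ of Theorem \ref{thm:main} is large enough.

\section{Spectral stability without a gap}\label{sec:spectral}

Put $q_\xi(f,g)=\cE_\xi(f,g)-\lambda\dotp{f,g}_\xi$, and let $\|\cdot\|$ be the norm of $L^2(D\mu)$. On this space $S_\mu=D^{-1}T_\mu$ is compact and self-adjoint, and $q_\mu$ is the form of $H=1-S_\mu$. In particular $H\ge-C\lambda$. Let
\[
\tau=\frac{\gamma\lambda}{2\sup m_\mu},\qquad\text{so that}\quad\tau\asymp\gamma\lambda,\quad\tau\le\frac12,\quad\tau D\le\frac{\gamma\lambda}2 .
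\]
Let $\alpha_0\le\alpha_1\le\cdots$ be the finitely many eigenvalues of $H$ below $\tau$, with orthonormal eigenfunctions $\psi_j$ spanning a space $V$. Split $V=V_-\oplus V_0$ according to whether $\alpha_j\le-\tau$ or $|\alpha_j|<\tau$.

The negative index and the kernel of $q_\mu$ do not depend on the inner product, so $\alpha_\ell=0$. By the min-max principle, $L_\mu$ has at least $\dim V$ eigenvalues below $(1+\gamma)\lambda$, and at most $\dim V_-$ eigenvalues in $[0,(1-\gamma)\lambda]$. Hence
\[
\dim V_0\le\fm:=\fm_\ell(\gamma).
\]

Each $u\in V$ equals $S_\mu f$ for a unique $f\in V$, and $\|f\|\le2\|u\|$. We use this formula to define $u$ pointwise. Then, pointwise,
\begin{equation}\label{eq:pointwise}
L_\mu u=\lambda u+D\,S_\mu Hf,\qquad S_\mu Hf\in V.
\end{equation}
Define quadratic forms on $V$ by
\[
a_Q(u)=\lambda^{-1}\big([f]^2_{\mu,Q}+[\lambda^{-1}Hf]^2_{\mu,Q}\big).
\]
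Both $H$ and $L_\mu=\lambda+DH$ have norm $O(\lambda)$ on $V$. Therefore \eqref{eq:sum} and Proposition \ref{prop:spread} give
\begin{equation}\label{eq:aQ}
\sum_Qa_Q(u)\lesssim\|u\|^2,\qquad\max_Qa_Q(u)\lesssim\chi\|u\|^2.
\end{equation}
With $\nu=\mu_n$, set $z(u)^2=\sum_QZ_Q^2a_Q(u)$ and
\[
\sA=\sup_{u\in V_0,\,\|u\|=1}\frac{|q_\nu(u)-q_\mu(u)|}\lambda,\qquad\sB=\sup_{u\in V_0,\,\|u\|=1}z(u)^2.
\]

\begin{proposition}\label{prop:spectral}
If $c_0$ is small enough, then on $\Omega$ we have $\sA\lesssim\sqrt\sB\lesssim\eps$ and
\[
|\hat\lambda/\lambda-1|\lesssim\sA+\sB/\gamma .
\]
In particular, $|\hat\lambda/\lambda-1|\le\gamma/8$ on $\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: summing the local estimates.} A function $u\in V$ has size $\sqrt{\lambda a_Q(u)}$ near $Q$, and $z(u)\lesssim\eps\|u\|$. Summing \eqref{eq:localform} gives, for $u,u'\in V$,
\begin{equation}\label{eq:forms}
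|q_\nu(u,u')-q_\mu(u,u')|\lesssim\lambda z(u)\|u'\|,\qquad\|u\|^2_{D\nu}=(1+O(\eps))\|u\|^2.
\end{equation}
Thus $\sA\lesssim\sqrt\sB\lesssim\eps$, and we may view $V$ as a subspace of $L^2(\nu)$. For $w\in L^2(\nu)$, with cell means $\bar w$,
\[
\dotp{(L_\nu-L_\mu)u,w}_\nu=\dotp{(L_\nu-L_\mu)u,w-\bar w}_\nu+(\cE_\nu-\cE_\mu)(u,\bar w)-\int(L_\mu u)\bar w\dd(\nu-\mu).
\]
Use \eqref{eq:localop} and $\|\one_Q(w-\bar w)\|_\nu\le[w]_{\nu,Q}$ for the first term, and \eqref{eq:localform} and \eqref{eq:pointwise} for the others. By \eqref{eq:sum},
\begin{equation}\label{eq:residual}
|\dotp{(L_\nu-L_\mu)u,w}_\nu|\lesssim\sum_QZ_Q\sqrt{\lambda a_Q(u)}\,[w]_{\nu,Q}\lesssim\sqrt\lambda\,z(u)[w]_\nu .
\end{equation}
Let $V^\perp$ be the orthogonal complement of $V$ in $L^2(D\nu)$. By \eqref{eq:pointwise}, $\dotp{(L_\mu-\lambda)u,w}_\nu=0$ for $w\in V^\perp$. Hence
\begin{equation}\label{eq:cross}
|q_\nu(u,w)|\lesssim\sqrt\lambda\,z(u)[w]_\nu\qquad(u\in V,\ w\in V^\perp).
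\end{equation}

\emph{Step 2: the upper bound.} Let $u=u_-+u_0$ lie in the span of $\psi_0,\dots,\psi_\ell$, with $u_-\in V_-$ and $u_0\in V_0$. Then $q_\mu(u)\le-\tau\|u_-\|^2$. By \eqref{eq:forms}, if $c_0$ is small,
\[
q_\nu(u)\le-\tfrac\tau2\|u_-\|^2+C\lambda\sqrt\sB\,\|u_0\|\|u_-\|+\lambda\sA\|u_0\|^2\le C\lambda(\sA+\sB/\gamma)\|u\|_\nu^2 .
\]
The min-max principle gives the upper bound on $\hat\lambda$.

\emph{Step 3: coercivity on $V^\perp$.} We claim that $q_\nu(w)\ge\frac\tau2\|w\|^2_{D\nu}$ on $V^\perp$. Suppose not. Let $w$ minimize $q_\nu$ on the unit sphere of $V^\perp$, with value $\alpha<\tau/2$. Then $|\alpha|\lesssim\lambda$ and $[w]^2_\nu\lesssim\lambda$. Moreover
\[
(L_\nu-\lambda)w=D(\alpha w+p)\quad\text{in }L^2(\nu)
\]
for some $p\in V$. By \eqref{eq:cross}, $\|p\|^2_{D\nu}=q_\nu(p,w)\lesssim\eps\lambda\|p\|$. So $\|p\|_\nu\lesssim\eps\lambda$ and $\|L_\nu w\|_\nu\lesssim\lambda$.

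We extend $w$ to $\X$ by $u=S_\nu w$. On the sample, $u=(m_\mu/D)(w-L_\nu w/m_\nu)$. If $m_\nu$ is replaced by $m_\mu$, this expression becomes $(1-\alpha)w-p$. By the definition of $\Omega$, we thus have $\|u-(1-\alpha)w\|_\nu\lesssim\eps\lambda$. Since $1-\alpha\ge3/4$, the following hold for $\xi=\nu$:
\begin{equation}\label{eq:contra}
q_\xi(u)-\tau\|u\|^2_{D\xi}\le-\frac\tau4+C\eps\lambda,\qquad|\dotp{u,u'}_{D\xi}|\le C\eps\|u'\|\quad(u'\in V).
\end{equation}
Now $u$ has size $[w]_{\nu,Q}$ near $Q$, and $\sum_Q[w]^2_{\nu,Q}\lesssim\lambda$. So \eqref{eq:localform} transfers \eqref{eq:contra} to $\xi=\mu$, with a larger $C$. The second inequality then says that the projection of $u$ onto $V$ in $L^2(D\mu)$ has norm $O(\eps)$. As $H\ge\tau$ on the orthogonal complement, $q_\mu(u)-\tau\|u\|^2\ge-C\eps^2\lambda$. This contradicts the first inequality if $c_0$ is small.

Since $[w]_\nu^2=q_\nu(w)+2\lambda\|w\|_\nu^2$, the claim implies $q_\nu(w)\gtrsim\gamma[w]^2_\nu$ on $V^\perp$.

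\emph{Step 4: the lower bound.} Let $w\in V^\perp$, and let $u$ lie in the span of the $\psi_j$ with $j\ge\ell$. Then $u\in V_0$ and $q_\mu(u)\ge0$. By \eqref{eq:cross} and Step 3,
\[
q_\nu(u+w)\ge-\lambda\sA\|u\|^2-C\sqrt{\lambda\sB}\,\|u\|[w]_\nu+c\gamma[w]_\nu^2\ge-C\lambda(\sA+\sB/\gamma)\|u\|^2 .
\]
By orthogonality, $\|u\|\lesssim\|u+w\|_\nu$. The functions $u+w$ form a subspace of codimension $\ell$ in $L^2(\nu)$, so the min-max principle gives the lower bound on $\hat\lambda$.
\end{proof}

\section{Concentration inequalities and proof of the main theorem}\label{sec:conc}

We use \cite[Theorem 6.2]{Tro}. If $M_j$ are independent centered symmetric matrices of size $\fm$ with $\E M_j^p\preceq\frac{p!}2R^{p-2}\Sigma_j$ for all integers $p\ge2$, then
\[
\P\Big(\lambda_{\max}\Big(\sum_jM_j\Big)\ge x\Big)\le\fm\exp\Big(-\frac{x^2/2}{\|\sum_j\Sigma_j\|+Rx}\Big).
\]

\begin{lemma}\label{lem:matrix}
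For each cell $Q$, let $M_Q$ be a symmetric operator on $V_0$ that is a function of $\nu|_{B_Q}$. Assume that $|\dotp{M_Qu,u'}|\le Y_Q\sqrt{a_Q(u)a_Q(u')}$, where $\|Y_Q\|_{L^p(\P)}\le py$ for all $p\ge1$ in both models. Assume also that $\sum_Q|\E\dotp{M_Qu,u}|\le b\|u\|^2$ in the Poisson model. Then, for $\nu=\mu_n$ and $t\ge1$,
\[
\Big\|\sum_QM_Q\Big\|\lesssim b+y(\sqrt{\chi t}+\chi t)
\]
outside an event of probability $O(\fm e^{-t})$.
\end{lemma}

\begin{proof}
Split the cells into $O(1)$ classes, within each of which the sets $B_Q$ are disjoint. In a class, at most three cells have $\mu(B_Q)>1/4$. For these, \eqref{eq:aQ} gives $\|M_Q\|\lesssim\chi Y_Q\lesssim\chi yt$ with probability $1-O(e^{-t})$. The other cells can be split into $O(1)$ groups, in each of which $U=\bigcup B_Q$ has mass at most $1/2$. It suffices to treat one group.

Given that $U$ contains $j$ points, $\nu|_U$ has the same law in both models. The density of the first model with respect to the second is therefore
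\[
\frac{\P(\mathrm{Poisson}(n(1-\mu(U)))=n-j)}{\P(\mathrm{Poisson}(n)=n)},
\]
which is bounded by an absolute constant by Stirling's formula. So we may work in the Poisson model, where the $M_Q$ of the group are independent.

Let $A_Q$ be the operator of the form $a_Q$ on $V_0$. We can write $M_Q-\E M_Q=A_Q^{1/2}F_QA_Q^{1/2}$ with $F_Q$ symmetric and $\|F_Q\|\le Y_Q+\E Y_Q$. Hence
\[
\E(\pm(M_Q-\E M_Q))^p\preceq(2py)^p\|A_Q\|^{p-1}A_Q .
\]
By \eqref{eq:aQ}, Tropp's inequality applies with $R\lesssim\chi y$ and $\|\sum_Q\Sigma_Q\|\lesssim\chi y^2$. The sum of the means has norm at most $b$.
\end{proof}

Let $E_Q$ be the operator on $V_0$ with quadratic form
\[
\dotp{E_Qu,u}=\frac{\one_{G_Q}}\lambda\Big(\cE_{\nu,Q}(u)-\cE_{\mu,Q}(u)-\lambda\int_Qu^2\dd(\nu-\mu)\Big).
\]
On $\Omega$ we have $\sA=\|\sum_QE_Q\|$.

\begin{lemma}\label{lem:bias}
In the Poisson model, $\sum_Q|\E\dotp{E_Qu,u}|\lesssim\|u\|^2/N$.
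\end{lemma}

\begin{proof}
Fix $x\in Q$ and $y\in Q^1$, and replace $\nu$ by $\nu+(\delta_x+\delta_y)/n$. For this measure, $\P(G_Q^c)\lesssim1/N$ by Chebyshev's inequality. The variables $t_x=d_\nu(x)/d_\mu(x)-1$ and $t_y$ have mean and second moment $O(1/N)$. On $G_Q$,
\[
r(x)r(y)=1-\tfrac12(t_x+t_y)+O(t_x^2+t_y^2).
\]
Using Cauchy--Schwarz on $G_Q^c$, we obtain $\E[r(x)r(y)\one_{G_Q}]=1+O(1/N)$.

We return to the original $\nu$. Diagonal terms do not contribute to the energy, so the Mecke formula gives $\E[\cE_{\nu,Q}(u)\one_{G_Q}]=(1+O(1/N))\cE_{\mu,Q}(u)$. Likewise $\E[\one_{G_Q}\int_Qu^2\dd\nu]=(1+O(1/N))\int_Qu^2\dd\mu$, and $\P(G_Q)=1+O(1/N)$. The sum over $Q$ is thus $O([u]^2_\mu/(\lambda N))$, and $[u]^2_\mu\lesssim\lambda\|u\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\ge1$. Apply Lemma \ref{lem:matrix} to $Z_Q^2A_Q$ with $y,b\asymp1/N$, and to $E_Q$ with $y\asymp N^{-1/2}$ and $b\asymp1/N$. On $\Omega$, outside an event of probability $O(\fm e^{-t})$,
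\[
\sB\lesssim\frac{1+\chi t}N,\qquad\sA\lesssim\frac1N+\frac{\sqrt{\chi t}+\chi t}{\sqrt N}.
\]
If $\chi t\ge1$ we use $\sA\lesssim\sqrt\sB$ instead of the second bound. In either case $\sA\lesssim1/N+\sqrt{\chi t/N}$. Since also $\sB\lesssim\gamma^2$ on $\Omega$,
\[
\frac\sB\gamma\lesssim\frac1{\gamma N}+\min\Big(\gamma,\frac{\chi t}{\gamma N}\Big)\le\frac1{\gamma N}+\sqrt{\frac{\chi t}N}.
\]
Insert these bounds into Proposition \ref{prop:spectral} and integrate over $t$:
\[
\E[(\hat\lambda/\lambda-1)^2\one_\Omega]\lesssim\frac{\chi\log(1+\fm)}N+\frac1{(\gamma N)^2}.
\]
On the sample, $K_{\mu_n}\le2n$, so $\hat\lambda\le4n$. By Lemma \ref{lem:cells}, $\hat\lambda/\lambda\lesssim n^3$. By \eqref{eq:Omega}, the event $\Omega^c$ contributes $O(n^{-14})=O(N^{-2})$.
\end{proof}

\section{Debiasing by extrapolation in the sample size}\label{sec:debias}

We prove Theorem \ref{thm:debias}. We take $h=1$ and $\delta=1/2$, and constants may now depend also on $\gamma$ and $\eta$. Since $\Lip_{\mu,\beta}[u]\le\Lip_{\mu,1/10}[u]/(10\beta)$ for $\beta\le1/10$, the previous sections apply with $C_\PI/(10\beta)^2$ in place of $C_\PI$. This affects only $\theta$. We take $s$ so small that $4\lambda\le\min(1,\inf m_\mu)$.

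\subsection{Analyticity of the eigenvalue}

Consider the Voronoi partition of a maximal $\beta$-separated set $\{x_P\}$. We call its elements \emph{pieces}. For a small $\eps_1>0$, define a norm on complex measures by
\[
\|\zeta\|_*=\max_P\frac1{\mu(P)}\max\Big(\frac{|\zeta|(P)}{48},\frac{|\zeta(P)|}{\eps_1}\Big),
\]
and let $\mathcal U=\{\xi:\|\xi-\mu\|_*<1\}$.

\begin{proposition}\label{prop:analytic}
If $\beta$ and $\eps_1$ are small enough, there is a holomorphic function $F$ on $\mathcal U$ with the following properties.
\begin{enumerate}[(i)]
\item For positive $\xi\in\mathcal U$, the only possible point of the spectrum of $L_\xi$ on $L^2(\xi)$ within distance $\gamma\lambda/2$ of $\lambda$ is a simple eigenvalue equal to $F(\xi)$.
\item $F(\mu+\zeta)=\lambda+\sum_{j\ge1}F_j(\zeta)$, where $F_j(\zeta)=\int k_j\dd\zeta^{\otimes j}$ for bounded Borel functions $k_j$, and $|F_j(\zeta)|\le\lambda\|\zeta\|_*^j$ for all $\zeta$.
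\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega$ be the modulus of continuity of $\eta$, and put $\iota=\eps_1+\omega(2\beta)$. In this proof, constants do not depend on $\beta$ or $\eps_1$. For $\xi\in\mathcal U$, a piece $P$ and a bounded function $g$,
\begin{equation}\label{eq:piece}
\Big|\int_Pg\dd(\xi-\mu)\Big|\le\mu(P)\big(\eps_1\sup\nolimits_P|g|+48\osc_Pg\big).
\end{equation}
Hence $d_\xi=(1+O(\iota))d_\mu$. We define $d_\xi^{-1/2}$ by the principal branch, so that $K_\xi=(1+O(\iota))K_\mu$. Near a cell $Q$, the kernel $K_\mu$ varies by $O(\iota/\mu(Q))$ when either variable moves within a piece. It follows that $m_\xi=m_\mu+O(\iota)$ and $\osc_Pm_\mu\lesssim\iota$.

Let $L_\xi$ act on the Banach space of bounded Borel functions. It depends holomorphically on $\xi$. The operator $T_\xi$ is within $O(\iota)$ of the finite-rank operator $u\mapsto\sum_PT_\xi u(x_P)\one_P$. So $L_\xi-t$ is Fredholm of index zero for $|t|\le2\lambda$.

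We claim that it is injective when $t\in\mathbb C$ and $|t-\lambda|=\gamma\lambda/2$. Let $L_\xi u=tu$, and put
\[
U_Q=\osc_{B_Q}u+\sqrt\lambda\sup\nolimits_{B_Q}|u|,\qquad U^2=\sum_Q\mu(Q)U_Q^2 .
\]
The identity $(m_\xi-t)(u-c)=T_\xi(u-c)+tc$, with $c=u(x_Q)$, gives $\osc_Pu\lesssim\iota U_Q$ for every piece $P\subseteq Q^2$. By \eqref{eq:piece},
\begin{equation}\label{eq:complexres}
|(L_\mu-t)u|=|(L_\mu-L_\xi)u|\lesssim\iota U_Q\quad\text{on }Q.
\end{equation}

Let $w\in L^2(\mu)$, and let $\tilde w$ be equal on each piece to the $\mu$-mean of $w$. Grouping the pieces according to the cell that contains $x_P$, we get $\|w-\tilde w\|_\mu\lesssim[w]_\mu$ from \eqref{eq:sum}. Let $x_P\in Q$. The integrals of $K_\xi(x,y)(u(x)-u(y))$ against $\xi\otimes\xi$ over $P\times P'$, and their analogues for $\mu$, vanish unless $P'\subseteq Q^2$. By \eqref{eq:piece} they differ by $O(\iota U_Q\mu(P)\mu(P')/\mu(Q))$. Similarly, $\sqrt\lambda|\int_Pu\dd(\xi-\mu)|\lesssim\iota U_Q\mu(P)$. Extending the energies bilinearly, we deduce
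\[
|(\cE_\xi-\cE_\mu)(u,\tilde w)|+\lambda\Big|\int u\tilde w\dd(\xi-\mu)\Big|\lesssim\iota\sum_Q\mu(Q)^{1/2}U_Q[w]_{\mu,Q}\lesssim\iota U[w]_\mu .
\]
Now $\cE_\xi(u,\tilde w)=t\int u\tilde w\dd\xi$. Using \eqref{eq:complexres} for $w-\tilde w$, we get $|\int w(L_\mu-t)u\dd\mu|\lesssim\iota U[w]_\mu$. The gap gives $|x-t|\gtrsim x+\lambda$ for $x$ in the spectrum of $L_\mu$. By the spectral theorem, $[u]_\mu\lesssim\iota U$.

Let $c_Q$ be the $\mu$-mean of $u$ on $B_Q$. From \eqref{eq:complexres} and the identity
\[
(m_\mu-t)(u-c_Q)=T_\mu(u-c_Q)+tc_Q+(L_\mu-t)u
\]
we get $\sup_Q|u-c_Q|\lesssim\mu(Q)^{-1/2}[u]_{\mu,Q}+\iota U_Q$. For $Q'\subseteq B_Q$ we also have
\[
|c_Q-c_{Q'}|+\sqrt\lambda|c_Q|\lesssim\mu(Q)^{-1/2}([u]_{\mu,Q}+[u]_{\mu,Q'}).
\]
Summing gives $U\lesssim[u]_\mu+\iota U\lesssim\iota U$. For small $\iota$ this forces $u=0$, proving the claim.

The Riesz projection $\Pi_\xi$ of $L_\xi$ for the circle $|t-\lambda|=\gamma\lambda/2$ is therefore holomorphic on the convex set $\mathcal U$, and has constant finite rank. Let $\xi$ be positive and $|t|\le2\lambda$. An eigenfunction $u\in L^2(\xi)$ for $t$ has the bounded representative $(m_\xi-t)^{-1}T_\xi u$, which satisfies the equation everywhere. Conversely, a bounded generalized eigenfunction that vanishes $\xi$-almost everywhere is zero, because $L_\xi$ acts on such functions as multiplication by $m_\xi$. Taking $\xi=\mu$ shows that the rank is one. So $F(\xi)=\operatorname{tr}(L_\xi\Pi_\xi)$ satisfies (i). Since $|F-\lambda|\le\lambda$, Cauchy's inequalities give the bound in (ii).

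It remains to check the form of $F_j$. Let $\phi$ be the bounded eigenfunction of $L_\mu$ for $\lambda$. Near $\mu$,
\[
F(\xi)=\frac{\int\phi\,L_\xi\Pi_\xi\phi\dd\mu}{\int\phi\,\Pi_\xi\phi\dd\mu}.
\]
Expand $d_{\mu+\zeta}^{-1/2}$ in a binomial series and the resolvent in a Neumann series. Each term of degree $j$ is built from bounded Borel kernels by $j$ integrations against $\zeta$, integrations against $\mu$ and along the circle, and applications of $(L_\mu-t)^{-1}$. The last operation preserves boundedness and joint measurability in parameters. Indeed, it maps $g$ to $(m_\mu-t)^{-1}(g+T_\mu g')$, where $g'$ is the image of $g$ under the resolvent on $L^2(\mu)$. Fubini's theorem then gives $k_j$.
\end{proof}

We now fix $\beta$ and $\eps_1$. By doubling, $\mu(P)\gtrsim v$ for every piece.

\subsection{Proof of Theorem \ref{thm:debias}}

From here on $N=nv$ and $\chi=s^\theta\ge\lambda^\theta\gtrsim n^{-2}$. If $N\ge\chi^{-1/8}$, or if $\chi$ exceeds a small constant, Theorem \ref{thm:main} shows that the graph Laplacian has risk $O(\chi^{1/8}/N)$. In the remaining case it suffices to construct an estimator with risk $O(\chi^{1/4})$. Let $k=\lceil\log_{256}(1/\chi)\rceil\lesssim\log n$.

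Extend the sample to an infinite sequence. For $a\in[n/4,n/2]$, let $n_a$ be an independent Poisson variable of mean $a$, and let $\nu_a=a^{-1}\sum_{i\le n_a}\delta_{X_i}$. Let $Y_a$ be the minimum of $1$ and the $\ell$th eigenvalue of $L_{\nu_a}$, with $Y_a=0$ if $n_a=0$. We have
\[
\|\nu_a-\mu\|_*\le\frac1{24}+\frac1{\eps_1}\max_P\Big|\frac{\nu_a(P)}{\mu(P)}-1\Big|.
\]
By Bernstein's inequality, if $N/\log n$ is large enough, this variable has $L^p$ norm at most $1/16$ for $p=2k+20\log n$.

Call $\nu_a$ \emph{good} if it is balanced, $\|\nu_a-\mu\|_*\le1/2$ and $|Y_a/\lambda-1|\le\gamma/8$. By Proposition \ref{prop:spectral} and \eqref{eq:Omega}, applied conditionally on $n_a$, this fails with probability $O(n^{-20})$. If $\nu_a$ is good, then $Y_a=F(\nu_a)$.

\emph{The mean.} Let $\zeta=\nu_a-\mu$. The difference between $Y_a$ and $\lambda+\sum_{j\le k}F_j(\zeta)$ is at most $2\lambda\|\zeta\|_*^{k+1}$ when $\nu_a$ is good, and its $L^2$ norm is $O(1)$. By the Mecke formula, $\E\int g\dd\nu_a^{\otimes i}$ is a polynomial in $1/a$ of degree at most $i$, with constant term $\int g\dd\mu^{\otimes i}$. Hence there is a polynomial $\pi$ of degree at most $k$, independent of $a$, with
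\begin{equation}\label{eq:mean}
\E Y_a=\pi(1/a)+O(\lambda16^{-k}+n^{-10}),\qquad\pi(0)=\lambda .
\end{equation}

\emph{The variance.} Let $\nu=\nu_a$, and let $\nu'$ be obtained by resampling $\nu$ on one cell $Q$. Suppose that both are good, with normalized $\ell$th eigenpairs $(t,\phi)$ and $(t',\phi')$. Let $\phi^\circ$ be $\phi$ with its values on $Q$ replaced by its $\nu$-mean on $B_Q$. For $w\in L^2(\nu')$, define $w^\circ$ in the same way using $\nu'$.

Compare $\dotp{(L_{\nu'}-t)\phi^\circ,w}_{\nu'}$ with $\dotp{(L_\nu-t)\phi,w^\circ}_\nu=0$, writing both in terms of energies. Pairs outside $B_Q\times B_Q$ contribute equally to the energies, and points outside $Q$ contribute equally to the inner products. Cauchy--Schwarz on the remaining terms gives
\begin{equation}\label{eq:resample}
|\dotp{(L_{\nu'}-t)\phi^\circ,w}_{\nu'}|\lesssim[\phi]_{\nu,Q}[w]_{\nu',Q}.
\end{equation}
By Proposition \ref{prop:spread}, $[\phi]^2_{\nu,Q}+[\phi']^2_{\nu',Q}\lesssim\chi\lambda$. In particular $\|\phi^\circ\|_{\nu'}^2\ge1-O(\chi)$. By Proposition \ref{prop:analytic}(i), every other eigenvalue $x$ of $L_{\nu'}$ satisfies $|x-t|\gtrsim x+\lambda$. So \eqref{eq:resample} shows that the component of $\phi^\circ$ orthogonal to $\phi'$ has norm $O(\sqrt\chi)$. As $\chi$ is small, $|\dotp{\phi^\circ,\phi'}_{\nu'}|\ge1/2$.

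Taking $w=\phi'$ in \eqref{eq:resample} now gives $(t-t')^2\lesssim\chi\lambda[\phi]^2_{\nu,Q}$. The restrictions of $\nu$ to the cells are independent. By the Efron--Stein inequality and \eqref{eq:sum},
\begin{equation}\label{eq:var}
\Var Y_a\lesssim\chi\lambda^2+n^{-19}\lesssim\chi\lambda^2 .
\end{equation}

\emph{Extrapolation.} Define $a_i$ by $1/a_i=2(1+i/k)/n$ for $0\le i\le k$. Lagrange interpolation gives $\pi(0)=\sum_ic_i\pi(1/a_i)$, where
\[
c_i=\prod_{j\ne i}\frac{k+j}{j-i},\qquad\sum_i|c_i|\le\binom{2k}k\sum_i\binom ki\le8^k .
\]
By \eqref{eq:mean} and \eqref{eq:var},
\[
\Big\|\sum_ic_iY_{a_i}-\lambda\Big\|_{L^2(\P)}\lesssim8^k\big(\lambda16^{-k}+n^{-10}+\lambda\sqrt\chi\big)\lesssim\lambda\chi^{1/8}.
\]
Set $\hat T=2\sum_ic_iY_{a_i}$ if all $n_{a_i}\le n$, and $\hat T=0$ otherwise. The second case has probability $O(ke^{-cn})$ and contributes negligibly. Averaging $\hat T$ over the variables $n_{a_i}$ removes the randomization without increasing the risk.\qed

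\section{Lower bounds}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm:lower}(a)}

Let $h=1$. We will choose a large absolute constant $J$, and then $\Lambda_0$. Implied constants are independent of $J$ unless it appears as a subscript. If $s>\Lambda^{-3}$, we may replace $\Lambda$ by $\Lambda'=s^{-1/3}\ge\Lambda_0$, since $s^{1/\Lambda'}\gtrsim1$. So we assume $R:=(\Lambda s)^{-1/2}\ge\Lambda$. For $x\ge0$, define
\[
\frac1{w(x)}=\frac1{(1+x)^2}+\frac{(1+x)^{-1+1/\Lambda}}\Lambda,\qquad I(x)=\int_0^x\frac1w=(1+x)^{1/\Lambda}-\frac1{1+x},
\]
and let $M=\int_0^Rw$. Then $w$ is increasing, $w(x)/(1+x)^2$ is decreasing, $w(0)\in[1/2,1]$, and $I$ is concave. Moreover
\begin{equation}\label{eq:w}
w(x)I(x)\lesssim\Lambda x,\qquad MI(R)\asymp\Lambda R^2=1/s,\qquad1\lesssim I(R)\lesssim s^{-1/(2\Lambda)} .
\end{equation}
Let $k=\max(\fm,\lceil1/(vM)\rceil)$. Since $v\le s/\fm$, we have $k\asymp1/(vM)$.

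Take a circle of length $2JRk$, cut into $k$ equal \emph{arcs} by points $o_1,\dots,o_k$. At each of $o_1,\dots,o_\fm$, attach two segments of length $R$, the \emph{teeth}. Let $\X$ be this graph with its path metric, and let $|x|$ be the distance from $x$ to $\{o_1,\dots,o_k\}$. Put $\varrho(x)=w(|x|)$ on the teeth and $\varrho(x)=w(|x|/J)$ on the circle. For $t\in[0,1]$ to be chosen, define
\[
\mu^0=\varrho\dd x,\qquad\mu^i=(1+t\psi_i)\mu^0,\qquad\psi_i=e^{-\rho(\cdot,o_i)/2}\qquad(1\le i\le\fm).
\]
The family $\mathcal P$ consists of the normalized measures $P_0,\dots,P_\fm$. The total masses are $\asymp_JkM$, so $v_{P_i}(1)\asymp_Jv$.

\emph{Step 1: the PI property.} Let $B=B(x,r)$ with $r\le2\diam\X$. Its length is $\asymp r$. If $r\le|x|/2$, then $\varrho\asymp_Jw(|x|)$ on $B$. Otherwise $|y|\le3r$ on $B$, and $B$ is covered by $O(1+r/R)$ teeth and half-arcs. With $r'=\min(r,R)$, the points with $|y|\ge cr'$ then fill half of $B$, so that
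\[
\mu^0(B)\asymp_Jrw(r'),\qquad\int_B\frac{\mathrm dy}{\varrho}\lesssim_J(1+r/R)I(r').
\]
In both cases $\mu^0(B)\asymp_Jrw(\min(|x|+r,R))$, which gives doubling, and $\mu^0(B)\int_B1/\varrho\lesssim_J\Lambda r^2$ by \eqref{eq:w}.

The ball $B$ is connected. So if $g$ is an upper gradient of $u$, then $(\osc_Bu)^2\le\int_Bg^2\varrho\cdot\int_B1/\varrho$. This is a Poincar\'e inequality with $\kappa=1$ and constant $O_J(\Lambda)$. Both properties pass to $\mu^i$, since $\mu^0\le\mu^i\le2\mu^0$. By \cite[Proposition B.1]{Div}, a doubling measure with such an inequality is coarse PI at every scale, with the same $\CD$ and $\kappa$ and with $1+C_\PI$ multiplied by a constant depending on $\CD$. Hence $P_i\in\PI_r(C,C\Lambda,1)$ for all $r>0$.

\emph{Step 2: the low spectrum.} Let $\xi$ be one of the $\mu^i$. The density $\varrho$ varies by a bounded factor on balls of radius $3$, so $d_\xi\asymp\varrho$ and $m_\xi\asymp1$. Let $\tilde u(x)$ be the mean of $u$ for the weight $(1/4-\rho(x,y))_+\dd y$. Almost everywhere, $|\tilde u'(x)|^2+|\tilde u(x)-u(x)|^2\lesssim\int_{B(x,1/2)}(u(y)-u(x))^2\dd y$. Hence
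\begin{equation}\label{eq:compare}
\int\big(|\tilde u'|^2+|u-\tilde u|^2\big)\dd\mu^0\lesssim\cE_\xi(u)\lesssim\int|u'|^2\dd\mu^0 .
\end{equation}
The second inequality holds for Lipschitz $u$, by Cauchy--Schwarz along geodesics. Let $\lambda_j$ be the min-max values of $L_\xi$. We make three observations.

First, let $\mathcal O_j$ be the space of functions that are odd under the exchange of the two teeth at $o_j$. These $\fm$ spaces are mutually orthogonal and invariant under $L_\xi$. If $u\in\mathcal O_j$, then $\tilde u\in\mathcal O_j$ and $\tilde u(o_j)=0$, so
\begin{equation}\label{eq:hardy}
\tilde u(x)^2\lesssim I(|x|)\,\cE_\xi(u).
\end{equation}
This gives $\|u\|_\xi^2\lesssim MI(R)\cE_\xi(u)$. The odd function $\pm I(|x|)$ has energy $O(I(R))$ and squared norm $\gtrsim MI(R)^2$. So the bottom of the spectrum on $\mathcal O_j$ is an eigenvalue $\omega_j(\xi)\asymp s$.

Second, consider the functions equal to a constant $a_j$ on $o_j$ and its teeth, with $a_j=0$ for $j>\fm$, and taking arbitrary values at the midpoints of the arcs. On a half-arc with end values $a$ and $b$, interpolate by $u=a+(b-a)I(|x|/J)/I(R)$. On this half-arc, $\int|u'|^2\dd\mu^0=(b-a)^2/(JI(R))$. On its outer half, which has mass at least $M/2$, we have $(b-a)^2\le8(u^2+a^2)$. Also $M\sum_ja_j^2\le\|u\|_\xi^2$. These functions form a space of dimension $k+\fm$, so $\lambda_{k+\fm-1}\lesssim s/J$.

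Third, $\varrho$ is unimodal on each of the $k+2\fm$ arcs and teeth. On such an interval $e$, of length $|e|$, the mass on one side of any point $x$ is at most $|e|\varrho(x)$. Writing the variance as a double integral, we get $\int_e(g-g_e)^2\dd\mu^0\le|e|^2\int_e|g'|^2\dd\mu^0$. Apply this to $\tilde u$, for $u$ such that $\tilde u$ has mean zero on every $e$. By \eqref{eq:compare}, $\lambda_{k+2\fm}\gtrsim(JR)^{-2}=\Lambda s/J^2$.

Choose $J$, and then $\Lambda_0$, so large that $4\lambda_{k+\fm-1}\le\omega_j(\xi)\le\frac14\min(\lambda_{k+2\fm},\inf m_\xi)$ for all $j$. The numbers $\omega_j(\xi)$ are then exactly the eigenvalues with indices $k+\fm,\dots,k+2\fm-1$. For $\ell=k+2\fm-1$ we obtain $\lambda_\ell=\max_j\omega_j(\xi)$, and all the conditions on $\mathcal P$ hold. The form on $\mathcal O_j$ involves only points within distance $2$ of the teeth at $o_j$. So $\omega_j(\mu^0)=:\omega_0$ does not depend on $j$.

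\emph{Step 3: the shift of the eigenvalue.} Let $\xi=\mu^i$ with $i\ge1$, and let $u\in\mathcal O_i$ be a normalized eigenfunction for $\omega_i(\xi)$. Let $\epsilon\in\mathcal O_i$ equal $\pm1$ on the two teeth. By the Poincar\'e inequality on the teeth, the squared distance from $u$ to $\mathbb R\epsilon$ is $O(R^2s)=O(1/\Lambda)$. So $|\dotp{u,\epsilon}_\xi|\gtrsim\sqrt M$ if $\Lambda_0$ is large. Only points of $B=B(o_i,2)$ contribute to the energy of $\epsilon$, which is $O(1)$. From $\cE_\xi(u,\epsilon)=\omega_i(\xi)\dotp{u,\epsilon}_\xi$ we deduce
\[
\cE_{\mu^0,B}(u)\asymp\cE_{\xi,B}(u)\gtrsim s^2M\asymp s/I(R).
\]
We have $d_\xi\le(1+e^{1/2}t\psi_i)d_{\mu^0}$, and $(1+y)^2\ge(1+e^{1/2}y)(1+y/3)$ for $y\ge0$. Therefore
\[
K_\xi\dd\xi\dd\xi\ge\sqrt{(1+t\psi_i(x)/3)(1+t\psi_i(y)/3)}\;K_{\mu^0}\dd\mu^0\dd\mu^0 .
\]
By \eqref{eq:compare} and \eqref{eq:hardy}, $\int\psi_iu^2\dd\mu^0\lesssim s$, so $\|u\|^2_{\mu^0}\ge1-Cts$. Altogether,
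\[
\lambda_\ell\ge\cE_\xi(u)\ge\cE_{\mu^0}(u)+\frac{cts}{I(R)}\ge\omega_0-Cts^2+\frac{cts}{I(R)}\ge\omega_0+\frac{cts}{2I(R)} .
\]
The last step uses that $sI(R)\asymp1/M\le2/\Lambda_0$ is small.

\emph{Step 4: testing.} Let $f_i=\mathrm dP_i/\mathrm dP_0$. Then $P_0(f_if_j)\le1+t^2P_0(\psi_i\psi_j)$. Also $\sum_jP_0(\psi_i\psi_j)\lesssim v$, because $\sum_j\psi_j\lesssim1$ and $\int\psi_i\dd\mu^0\lesssim1$. The chi-square divergence of $\fm^{-1}\sum_{i\ge1}P_i^{\otimes n}$ from $P_0^{\otimes n}$ is therefore at most
\[
\frac1{\fm^2}\sum_{i,j\ge1}\big(e^{nt^2P_0(\psi_i\psi_j)}-1\big)\le\frac{e^{Cnvt^2}-1}\fm .
\]
For $t^2=c\log(1+\fm)/(nv)$ with $c$ small, this is at most $1$, so the total variation distance is at most $1/2$. By Le Cam's argument \cite[Chapter 2]{Tsy} and Step 3, every estimator has relative risk $\gtrsim t^2/I(R)^2$ under some $P_i$. We conclude by \eqref{eq:w}.\qed

\subsection{Proof of Theorem \ref{thm:lower}(b)}

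We return to the notation of Section \ref{sec:cells}, with $\nu=\mu_n$. Fix $x,y$ with $a=W(x,y)>0$. Let $U_2,\dots,U_n$ be independent copies of $W(x,X_1)$, so that $U_j\le\eta(0)$. By Jensen's inequality and symmetry,
\[
\frac{(n-1)d_\mu(x)}{a+(n-1)d_\mu(x)}\ge\E\frac{(n-1)U_2}{a+\sum_{j\ge2}U_j}\ge\E\frac{(n-1)d_\mu(x)}{a+\eta(0)+\sum_{j\ge3}U_j}.
\]
Given $X_1=x$ and $X_2=y$, the variable $nd_\nu(x)$ has the law of the last denominator. The same holds for $y$. By Cauchy--Schwarz,
\[
\frac{n-1}n\,\E[K_\nu(x,y)\mid X_1=x,X_2=y]\le\frac{K_\mu(x,y)}{1+a/(n\bar v)}\le K_\mu(x,y)\Big(1-\frac a{2n\bar v}\Big).
\]
Let $\phi$ be a normalized eigenfunction of $L_\mu$ for $\lambda$. By \eqref{eq:sum}, the pairs with $W\ge1/2$ carry a fixed fraction of its energy. Hence $\E\,\cE_\nu(\phi)\le\lambda(1-c/(n\bar v))$.

Since $\ell=1$, we have $\hat\lambda\Var_\nu\phi\le\cE_\nu(\phi)$. Also $\E\Var_\nu\phi=1-1/n$. For $\bar v\le c/2$ it follows that
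\[
\E[(1-\hat\lambda/\lambda)\Var_\nu\phi]\ge\frac c{n\bar v}-\frac1n\ge\frac c{2n\bar v}.
\]
Finally, $\phi=S_\mu\phi$ gives $\|\phi\|^2_\infty\lesssim1/v$, so $\E[(\Var_\nu\phi)^2]\le1+\|\phi\|_\infty^2/n\lesssim1$. The Cauchy--Schwarz inequality concludes the proof.\qed

\end{document}
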